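# Exact location of an inverted many-body mobility edge in a central qudit problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disordered spin chain coupled to a single ladder of levels (a qudit) has been predicted to be localized at high energy and thermal at lower energy, with a critical energy $E_c\propto L^{1/2}$. We prove that such an inverted mobility edge exists for a disordered Ising chain with circularly polarized coupling, and we locate it at the extensive energy $E_c=\Omega L/2$, where $\Omega$ is the qudit level spacing. Above $E_c$, typical eigenstates are labeled by exact local integrals of motion. Just below it, they obey the weak eigenstate thermalization hypothesis. The eigenstate order parameter jumps from 0 to 1 along an error function of width $L^{1/2}$. For the linearly polarized model in which the prediction was made, we prove that no local integrals of motion exist at any energy of order $L^{1/2}$.

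---

Many-body localization (MBL) stores local information in quasi-local conserved operators, or ℓ-bits. Whether it can hold in only part of a spectrum is disputed. In short-range systems, thermal bubbles have been argued to destroy any mobility edge [1]. Analytic examples use special constructions, such as a solvable chain [2], parity-check Hamiltonians [3], or a hierarchy of mirror-symmetric couplings [4]. In the last of these, the localized phase lies at high temperature.

A chain coupled to a central qudit offers a mechanism that needs only ordinary disorder. High on its ladder, the qudit acts as a classical periodic drive. Near the bottom, it mediates all-to-all interactions. Ng and Kolodrubetz suggested that this inverts the mobility edge [5]. Koshkaki and Kolodrubetz supported the inversion with a high-frequency expansion and numerics up to $L=18$, and proposed $E_c\propto L^{1/2}$ [6]. Related work on qudits and cavities also relies on numerics and perturbation theory [7,8].

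In this paper, we prove the inversion for a circularly polarized version of this problem and find $E_c\propto L$. The bottom of the ladder removes states from the spin Hilbert space, and removing as few as $L+1$ of the $2^L$ states already thermalizes almost every eigenstate. We then show that the $L^{1/2}$ scaling also fails, in the ℓ-bit sense, for the Hamiltonian of Ref. [6] itself.

*Model* – We use a ring of $L$ spins with the Ising energy of Ref. [6],

$$
H_z=\sum_j h_j\sigma^z_j+J\sum_j\sigma^z_j\sigma^z_{j+1},\qquad h_j=h+wG_j .
$$

The $G_j$ are independent standard Gaussians, $w>0$, and $h,J$ are arbitrary. We write $\mathbb E$ for the disorder average, $E_s$ for the energy of the configuration $s\in\{\pm1\}^L$, and $\Delta^2=h^2+w^2+J^2$. The qudit has levels $n=0,1,\ldots$, with $\hat a|n\rangle=|n-1\rangle$ and $\hat a|0\rangle=0$.

Let $\hat N=\sum_j(1+\sigma^x_j)/2$. Any spin operator splits as $O=\sum_kO^{(k)}$, where $O^{(k)}$ raises $\hat N$ by $k$. Its dressed form is

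$$
\widetilde O=O^{(0)}+\sum_{k\ge1}\big(O^{(k)}\hat a^k+O^{(-k)}\hat a^{\dagger k}\big).
$$

For example, $\widetilde\sigma^z_j=S^+_j\hat a+S^-_j\hat a^\dagger$, where $S_j^\pm$ raise and lower $\sigma^x_j$. Our Hamiltonian is

$$
H=\Omega\hat n+\frac\Omega2\sum_j\sigma^x_j+\widetilde H_z,\qquad \Omega>0. \tag{1}
$$

Setting $\hat a=1$ gives the Ising chain in transverse and longitudinal fields. For $J=0$, Eq. (1) is an inhomogeneous Tavis–Cummings model with a qudit in place of the photon. As in Ref. [6], $E=0$ is the center of the $n=0$ band.

The operator $\hat M=\hat n+\hat N$ is conserved, and we always use joint eigenstates of $H$ and $\hat M$. In sector $M$, the qudit level is fixed by the spins, and $n\ge0$ becomes the constraint $N\le M$. If $P$ projects onto the allowed spin states, then $\widetilde O$ acts as $POP$, and

$$
H|_M=\Omega(M-L/2)+PH_zP. \tag{2}
$$

Put $r=L-1-M$. The forbidden states are the $\sigma^x$ product states $|A\rangle$ whose set $A$ of negative spins has $|A|\le r$. Their wave functions are $\langle s|A\rangle=2^{-L/2}\chi_A(s)$, with $\chi_A(s)=\prod_{j\in A}s_j$. We write

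$$
\Pi=1-P,\qquad R=\operatorname{tr}\Pi=\sum_{i\le r}\binom Li,\qquad p=R/2^L .
$$

For $M\ge L$ nothing is forbidden. The eigenstates are then the configurations $|s\rangle$, and the $\widetilde\sigma^z_j$ are a complete set of exact ℓ-bits.

*Mobility edge* – A local operator is a fixed spin operator supported on a fixed finite set $\Lambda$. Fix $b>0$ and take the energy window $\mathcal I=[E,E+b\sqrt L]$. Our order parameter is

$$
q_O(E)=\frac{\mathbb E\sum_{E_\psi\in\mathcal I}|\langle\psi|\widetilde O|\psi\rangle|^2}{\mathbb E\,\#\{\psi:E_\psi\in\mathcal I\}} .
$$

At infinite temperature, the weak eigenstate thermalization hypothesis (ETH) states that $q_O\to0$ for every traceless local $O$.

**Theorem 1.** Let $E_c=\Omega L/2$ and $L\to\infty$.

(a) If $(E-E_c)/\sqrt L\to\infty$, all but a vanishing fraction of the eigenstates in $\mathcal I$ are exact ℓ-bit states, and $q_{\sigma^z_j}\to1$.

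(b) If $\sqrt L\ll E_c-E\ll L$, weak ETH holds. Moreover, for every traceless local $O$ and $\delta>0$ there is a $\rho>0$, independent of $\Omega$, such that $\limsup q_O\le\delta$ whenever $\sqrt L\ll E_c-E\le\rho\,\Omega L$.

(c) If $E=E_c+y\sqrt L$, then

$$
q_{\sigma^z_j}\to\frac1b\int_y^{y+b}\Phi(y'/\Delta)\,dy',
$$

where $\Phi$ is the standard normal distribution function.

As a function of energy density, the order parameter therefore tends to 0 as $E/L\uparrow\Omega/2$ and equals 1 above that point.

The jump is also visible in the spins alone, since a bare operator $O$ has the same eigenstate expectation as $O^{(0)}$. In the weak ETH regime, a fixed region $\Lambda$ typically has entropy approaching $|\Lambda|\ln2$. In an ℓ-bit state, its density matrix is a pure state dephased in the excitation number of $\Lambda$, so the entropy is at most $\ln(|\Lambda|+1)$.

Theorem 1 follows from a statement about one sector. Let $\nu$ be the centered Gaussian density of variance $\Delta^2$, and define

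$$
m(y)=\int\frac{\nu(y')\,dy'}{y'-y-i0},\qquad \gamma(y)=\frac{\pi\nu(y)}{|m(y)|^2}=-\operatorname{Im}\frac1{m(y)}.
$$

Let $V_t=Pe^{-itPH_zP}$ and $C(t)=2^{-L}\,\mathbb E\operatorname{tr}(V_t^\dagger OV_tO)$.

**Theorem 2.** Let $1\le r=o(L)$. For every traceless local $O$, the eigenstates of the sector satisfy

$$
q_O(L,r):=2^{-L}\,\mathbb E\sum_\psi|\langle\psi|O|\psi\rangle|^2\to0 .
$$

If $O=\prod_{j\in\Lambda}\sigma^z_j$ with $\Lambda\ne\emptyset$, and $\epsilon=\eta p\sqrt L$ with $\eta>0$ fixed, then

$$
\limsup_{L\to\infty}\;2\epsilon\int_0^\infty e^{-2\epsilon t}C(t)\,dt\;\le\;\int\frac{\eta\,\nu(y)\,dy}{\eta+\gamma(y)} . \tag{3}
$$

To deduce Theorem 1, set $M_0=L/2+E/\Omega$. Since $\mathbb E\operatorname{tr}(PH_zP)^2\le2^L\Delta^2L$, Chebyshev's inequality shows that the sectors with $\Omega|M-M_0|>K\sqrt L$ put only $O(2^L\sqrt L/K\Omega)$ levels in $\mathcal I$ on average, for large $K$. The same bound holds with $P$ replaced by 1.

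Take $\rho<1/4$, so that $p$ is exponentially small in the remaining sectors. By eigenvalue interlacing, replacing $P$ by 1 changes each of their level counts by at most $R$. For each $s$, the ladder $E_s+\Omega(M-L/2)$ has $b\sqrt L/\Omega+O(1)$ points in $\mathcal I$. The window thus contains $(1+o(1))2^Lb\sqrt L/\Omega$ levels on average.

In case (a), the remaining sectors all have $M\ge L$. In case (b), they have $1\le r\le2\rho L$, and so

$$
\limsup q_O(E)\le\frac{2K}{b}\limsup_L\max_{1\le r\le2\rho L}q_O(L,r)+O(1/K).
$$

Theorem 2 holds for every sequence $r=o(L)$, so the first term vanishes as $\rho\to0$. Choosing $K$ and then $\rho$ proves (b).

In case (c), the sectors $M\ge L$ contribute 1 per state, those with $M\le L-2$ contribute nothing in the limit, and the single sector $M=L-1$ is negligible. A configuration $s$ supplies ℓ-bit levels exactly at the ladder points at or above $E_c+E_s$. Since $E_s/\sqrt L$ has limiting density $\nu$, this gives (c). ∎

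*Proof of thermalization* – It suffices to prove Theorem 2 for Pauli strings. We will use

$$
\mathbb E\operatorname{tr}(\Pi H_z^2)=R\Delta^2L, \tag{4}
$$

which follows from $|\langle s|A\rangle|^2=2^{-L}$.

Suppose first that $O$ flips at least one spin. Resolving the configuration of $\Lambda$ and its neighbors splits $O$ into finitely many contractions $O_\alpha$ with $[H_z,O_\alpha]=\omega_\alpha O_\alpha$. Each $\omega_\alpha$ is a nondegenerate Gaussian whose law does not depend on $L$. An eigenstate obeys $H_z\psi=\lambda\psi+\Pi H_z\psi$, so $|\omega_\alpha\langle\psi|O_\alpha|\psi\rangle|\le2\|\Pi H_z\psi\|$. By Eq. (4), for any $\kappa>0$,

$$
q_{O_\alpha}(L,r)\le\mathbb P(|\omega_\alpha|<\kappa)+4p\Delta^2L/\kappa^2 .
$$

Since $pL\to0$, this proves the claim for such strings.

Now let $O=\prod_{j\in\Lambda}\sigma^z_j$, with eigenvalues $o_s=\pm1$ and spectral projectors $1_\pm$. The average in Eq. (3) equals

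$$
2^{-L}\,\mathbb E\sum_{\psi,\psi'}|\langle\psi|O|\psi'\rangle|^2\frac{4\epsilon^2}{4\epsilon^2+(E_\psi-E_{\psi'})^2}\;\ge\; q_O(L,r).
$$

This is the usual first step in a proof of quantum ergodicity. It remains to prove Eq. (3), after which we let $\eta\to0$.

We treat the forbidden states as $R$ scattering channels. For fixed $y$, set $x_s=(E_s/\sqrt L-y)/p$. To a function $F(x,o)$ we associate the $R\times R$ matrix

$$
X(F)_{AB}=\frac1R\sum_sF(x_s,o_s)\,\chi_A(s)\chi_B(s),\qquad |A|,|B|\le r,
$$

and we write $\tau=R^{-1}\mathbb E\operatorname{tr}$. With $f=1/(x-i\eta)$, put

$$
g=X(f),\qquad b_\pm=X(1_\pm\operatorname{Im}f)\ge0 .
$$

Let $\zeta=y\sqrt L+i\epsilon$ and $\mathcal G_0=(H_z-\zeta)^{-1}$. Then $g=\sqrt L\,\Pi\mathcal G_0\Pi$, and $\operatorname{Im}g=b_++b_->0$. The resolvent of the constrained problem is

$$
\mathcal G=P(PH_zP-\zeta)^{-1}P=\mathcal G_0-\sqrt L\,\mathcal G_0\Pi\,g^{-1}\,\Pi\mathcal G_0 .
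$$

Because $\mathcal G_0$ commutes with $O$, this gives a Landauer formula in the Hilbert–Schmidt norm:

$$
\mathbb E\|1_-\mathcal G1_+\|_{\rm HS}^2=\frac{R}{\epsilon^2}\,\mathcal T(y),\qquad \mathcal T=\tau\big[(g^{-1})^\dagger b_-\,g^{-1}b_+\big].
$$

The matrix $V_t$ is symmetric in the $\sigma^z$ basis, so $C(t)=1-p-2^{2-L}\,\mathbb E\|1_-V_t1_+\|_{\rm HS}^2$. Plancherel's theorem now yields the exact identity

$$
2\epsilon\int_0^\infty e^{-2\epsilon t}C(t)\,dt=1-p-\frac4{\pi\eta}\int\mathcal T(y)\,dy. \tag{5}
$$

We need a lower bound on $\mathcal T$. Let $\mathcal C$ be the algebra of functions $F(x,o)$ that are rational in $x$, have no real poles, and vanish at infinity. Define

$$
\mu(F)=\frac{\nu(y)}2\sum_o\int F\,dx,\qquad I(F)=\lim_{p\to0}\frac12\sum_o\int F(x,o)\,\nu(y+px)\,dx .
$$

Thus $I(F)=\mu(F)$ for integrable $F$, while $I(f)=m(y)$. The following lemma is proved in the Supplementary Information.

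**Lemma.** Let $1\le r=o(L)$. For almost every $y$ and all $F_1,\ldots,F_k\in\mathcal C$,

$$
\tau[X(F_1)\cdots X(F_k)]\to\sum_{\pi\ \text{noncrossing}}\ \prod_{V\in\pi}I(F_V),\qquad F_V=\prod_{i\in V}F_i, \tag{6}
$$

where $\pi$ runs over noncrossing partitions of $\{1,\ldots,k\}$.

The lemma controls only polynomials, so we must remove $g^{-1}$. The form $\langle Y,Z\rangle_b=\tau(Y^\dagger b_-Zb_+)$ is positive semidefinite, and hence $\mathcal T\ge2\operatorname{Re}\langle Y,g^{-1}\rangle_b-\langle Y,Y\rangle_b$. Insert $g^{-1}=Z+g^{-1}(1-gZ)$ and apply Cauchy–Schwarz to the second term. For any $\delta>0$,

$$
\mathcal T+\delta\mathcal K\ge2\operatorname{Re}\langle Y,Z\rangle_b-\langle Y,Y\rangle_b-\delta^{-1}\tau\big[(1-gZ)\,b_+Y^\dagger b_-Yb_+\,(1-gZ)^\dagger\big], \tag{7}
$$

where

$$
\mathcal K=\tau\big[(g^{-1})^\dagger(\operatorname{Im}g)\,g^{-1}\big]=-\operatorname{Im}\tau(g^{-1})\ge0 .
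$$

The Schur complement formula gives $\sqrt L\,g^{-1}=\Pi(H_z-\zeta-H_z\mathcal GH_z)\Pi$. Using $\sqrt L\int\operatorname{Im}\mathcal G\,dy=\pi P$ and Eq. (4), we obtain

$$
\int_{-y_0}^{y_0}\mathcal K\,dy\le2y_0\eta p+\pi\Delta^2. \tag{8}
$$

When $Y$ and $Z$ are polynomials in the $X(F)$, the lemma gives the limit of the right side of Eq. (7). We evaluate it on the full Fock space over $L^2(\mu)$, with vacuum $\omega$. The moments (6) are the vacuum moments of the bounded operators [9]

$$
X(F)\,\omega=I(F)\,\omega+F,
$$

$$
X(F)\,(F_1\otimes\Psi)=I(F)\,F_1\otimes\Psi+F\otimes F_1\otimes\Psi+(FF_1)\otimes\Psi+\mu(FF_1)\,\Psi .
$$

The vacuum state is a trace on the algebra they generate. The mirror operators $X'(F)$, which act on the last tensor factor, commute with the $X$'s and agree with them on $\omega$. The limiting form is therefore $\langle Y,Z\rangle_b=\langle b_-Y\omega,\,b_+'Z\omega\rangle$.

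We can solve $g\xi=\omega$ explicitly. Take

$$
\phi=-\frac f{m+f}=-\frac{1/m}{x-i\eta+1/m},\qquad \xi=\frac1m\sum_{n\ge0}\phi^{\otimes n}.
$$

The pole of $\phi$ has imaginary part $\eta+\gamma$, so

$$
\|\phi\|^2=\frac\gamma{\eta+\gamma}<1,\qquad \|\xi\|^2=\frac{\eta+\gamma}{\eta|m|^2}.
$$

Both $f$ and $\phi$ have their poles in the upper half plane, so $\mu(f\phi)=0$. It follows that $g\xi=\omega+(m\phi+f+f\phi)\otimes\xi=\omega$.

By induction on tensor length, each partial sum of $\xi$ equals $Z_n\omega$ for some polynomial $Z_n$. For fixed $Y$ and $Z=Z_n$, the limit of the last term in Eq. (7) is at most a constant times $\|(1-gZ_n)\omega\|^2$, which tends to zero as $n\to\infty$. We then take $Y=Z_{n'}$ with $n'\to\infty$ and find

$$
\liminf_L(\mathcal T+\delta\mathcal K)\ge\langle b_-\xi,b'_+\xi\rangle .
$$

Put $\alpha_\pm=1_\pm(\operatorname{Im}f)(1+\phi)$. Then

$$
b_-\xi=\mu(\alpha_-)\,\xi+\alpha_-\otimes\xi,\qquad b'_+\xi=\mu(\alpha_+)\,\xi+\xi\otimes\alpha_+ .
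$$

The functions $\alpha_+$ and $\alpha_-$ have disjoint supports. Summing the geometric series gives

$$
\langle b_-\xi,b'_+\xi\rangle=\|\xi\|^2\Big[\tfrac12\,\mu\big(|1+\phi|^2\operatorname{Im}f\big)\Big]^2=\frac{\pi\nu}4\,\frac{\eta\gamma}{\eta+\gamma},
$$

where we used $|1+\phi|^2\operatorname{Im}f=\eta|m|^2|\phi|^2$.

Apply Fatou's lemma on $[-y_0,y_0]$, use Eq. (8) to send $\delta\to0$, and then send $y_0\to\infty$. Substitution in Eq. (5) proves Eq. (3). ∎

*Linear polarization* – The Hamiltonian of Ref. [6] is

$$
H_{\rm lin}=\Omega\hat n+\frac{1+\hat c}2H_z+\frac{1-\hat c}2H_x,\qquad \hat c=\frac{\hat a+\hat a^\dagger}2,\qquad H_x=h_x\sum_j\sigma^x_j .
$$

It does not conserve $\hat M$. We assume $w>0$ and $h_x\ne0$, which covers the whole range $0<\Gamma<1$ of that paper.

Fix $e_1<e_2$, and let $\mathcal P$ project onto the energies in $[e_1\sqrt L,e_2\sqrt L]$. We use the normalization $\operatorname{Tr}=\operatorname{tr}/(2^L\sqrt L)$, in which $\operatorname{Tr}\mathcal P$ is of order one, and set $\|Z\|_2^2=\operatorname{Tr}Z^\dagger Z$.

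Call a sequence of contractions $Q_L$ *quasi-local in the window* if the following holds for every $\varepsilon>0$. There are a finite set $\Lambda$ and contractions $Q'_L$, acting only on $\Lambda$ and the qudit, with $\limsup\|(Q_L-Q'_L)\mathcal P\|_2\le\varepsilon$. No decay rate is required, and the action on the qudit is arbitrary.

**Theorem 3.** For almost every disorder realization, if $Q_L$ commutes with $H_{\rm lin}$ and is quasi-local in the window, then $\operatorname{Tr}(Q_L\mathcal P\,UO)\to0$ for every traceless local $O$ and every polynomial $U$ in $\hat a,\hat a^\dagger$.

The proof is in the Supplementary Information. An ℓ-bit would have a nonzero overlap with some such $UO$. Hence, if $H_{\rm lin}$ has a high-energy phase with ℓ-bits, its threshold obeys $E_c/\sqrt L\to\infty$.

*Discussion* – Our model also shows how an edge can appear to lie at $E\sim L^{1/2}$. Compare $H_z$ with $PH_zP+\Pi H_z\Pi$. By Eq. (4), their difference has mean trace norm at most $2R\Delta\sqrt L$. For a product $O$ of ℓ-bits, Duhamel's formula then gives, in every sector,

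$$
|1-C(t)|\le2p+4\Delta\,p\sqrt L\,|t| .
$$

Together with Eq. (3), this fixes the relaxation time near the edge to be of order $1/(p\sqrt L)$. In the sector centered at an energy $E$ of order $\sqrt L$, the forbidden fraction is $p\approx\Phi(-2E/\Omega\sqrt L)$. Memory thus becomes long lived on the scale $E\sim\sqrt L$, while eigenstates are still thermal at energies near $\Omega L/2$.

Several questions remain open. At a fixed energy density slightly below the edge, we prove that $q_O$ is small, but not that it vanishes. We prove nothing about eigenstates much further below, including the reentrant phase reported in Ref. [6]. Our localized phase is exactly solvable, and we do not address its stability when $\hat M$ conservation is broken. For $H_{\rm lin}$, Theorem 3 excludes ℓ-bits at $E=O(\sqrt L)$, but it proves neither ETH there nor localization higher up.

In summary, the lower end of a central qudit's ladder produces a sharp inverted mobility edge in an Ising chain with independent random fields. The critical energy is extensive, and $L^{1/2}$ is the width of the transition.

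## Supplementary Information

### Moments of the channel matrices

We prove the lemma in three steps. The first adapts the counting of linearly dependent configurations used in proofs of the local random energy model conjecture [10,11]. The other two are related to the Marchenko–Pastur law for independent random tensors [12,13]. Here, however, exponentially many vectors are selected by only $L$ random fields.

The constants $c,C>0$ may depend on all fixed data, including $k$, but not on $L$. We have $L<R=e^{o(L)}$. Writing $\oplus$ for symmetric difference and $A_{k+1}=A_1$, the moment is

$$
R^{-k-1}\sum_{s_1,\ldots,s_k}\ \sum_{A_1,\ldots,A_k}\mathbb E\prod_iF_i(x_{s_i},o_{s_i})\,\chi_{A_i\oplus A_{i+1}}(s_i). \tag{S1}
$$

Group the terms by the partition $\pi$ that records which $s_i$ coincide. It has $v$ blocks $V$, carrying distinct configurations $s_V$. One tuple $(s_V)$ contributes at most $R^{-1}\mathbb E\prod_V|F_V|$.

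#### Dependent configurations

Put $y_V=p\,x_{s_V}$. These variables are Gaussian, with covariance $w^2s_V\cdot s_{V'}/L$.

Suppose that $D$ of the $s_V$ are linearly independent. Their Gram matrix has integer entries bounded by $L$, so its least eigenvalue is at least $L^{-C}$. Every subset of the corresponding $y_V$ therefore has a joint density bounded by $L^C$. Since $|F_V|\le C\min(1,p/|y_V|)$ and $\ln(1/p)\le L$, the product of these $D$ factors has mean at most

$$
L^Cp^D=2^{-DL}e^{o(L)}. \tag{S2}
$$

Consider tuples of rank $D<v$. Each configuration is a combination of $D$ basis configurations. By Cramer's rule, the coefficients lie in a finite set depending only on $k$. There are thus at most $C2^{DL}$ such tuples.

If no two configurations are opposite, a dependent one has at least two nonzero coefficients. Such a linear form cannot take values in $\{\pm1\}$ on all of $\{\pm1\}^D$, because its square is not constant. At each site, at least one sign pattern of the basis is therefore excluded. This leaves at most $C(2^D-1)^L$ tuples, which are negligible by Eq. (S2).

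Suppose instead that $s_{V'}=-s_V$. Then $E_{s_V}+E_{s_{V'}}=2J\ell$ for an integer $|\ell|\le L$. By the Borel–Cantelli lemma, almost every $y$ satisfies $|J\ell-y\sqrt L|\ge L^{-3}$ for all such $\ell$ once $L$ is large. Hence

$$
|F_VF_{V'}|\le L^Cp\,(|F_V|+|F_{V'}|).
$$

Either configuration can be included in a basis, so Eq. (S2) gains an extra factor $L^Cp$. These tuples are negligible as well.

#### Independent configurations

Write $F(x,o)=\int\hat F(u,o)e^{iux}du$. For $F\in\mathcal C$, partial fractions show that $\hat F$ is bounded and integrable, with one-sided limits at zero. Then

$$
\mathbb E\prod_VF_V=p^v\int d^vu\ \prod_V\hat F_V(pu_V,o_{s_V})\ \mathbb E\,e^{i\sum_Vu_Vy_V}.
$$

The last expectation has modulus $\exp(-w^2|\sum_Vu_Vs_V|^2/2L)$. For independent configurations, the integral is therefore bounded by $L^C$.

By Hoeffding's inequality, all but a fraction $e^{-cL}$ of tuples have $|s_V\cdot s_{V'}|\le L/2k$ for all $V\ne V'$. For those tuples, restricting to $|u|\le t_0\sqrt L$ costs $e^{-cL}$, where $t_0>0$ is a small constant chosen below. We make this restriction and then sum over all $2^{vL}$ tuples. The total error is at most $R^{v-1}L^Ce^{-cL}\to0$.

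Let $t_V=u_V/\sqrt L$ and $C_V=\bigoplus_{i\in V}(A_i\oplus A_{i+1})$, and let $\langle\cdot\rangle_s$ be the uniform average over configurations. The contribution of $\pi$ becomes

$$
R^{v-k-1}\int_{|t|\le t_0}d^vu\ e^{-iy\sum_V u_V}\sum_{A_1,\ldots,A_k}\mathbb E\prod_V\big\langle\hat F_V(pu_V,o_s)\,\chi_{C_V}(s)\,e^{it_VE_s}\big\rangle_s. \tag{S3}
$$

#### Counting the channel indices

Form a graph whose vertices are the blocks of $\pi$. Edge $i$ joins the blocks of $i-1$ and $i$, cyclically, and carries $A_i$. Then $C_V$ is the $\oplus$-sum of the sets incident to $V$. The edges form one closed walk, so the graph is connected and has no bridges. Given the $C_V$, the sets on the $k-v+1$ edges outside a spanning tree determine all the others.

We need two counts. Both use the fact that a fraction at most $(r/L)^j$ of the sets with $|A|\le r$ contain $j$ specified sites.

*(i) All $C_V$ are empty.* A noncrossing partition has a block of consecutive indices. Its loops carry free sets, and its two other edges must carry the same set. Removing this block and iterating gives exactly $R^{k-v+1}$ solutions.

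In a crossing partition, two vertices are joined by four edge-disjoint walks. Some tree edge then carries the sum of at least three non-tree sets. Write this sum as $A\oplus B$, where $A$ is one of them. The set $B$ is empty for at most a fraction $1/R$ of the choices. If $j\in B$, one of $A$ and $A\oplus B$ contains $j$, so at most $2rR/L$ choices of $A$ make both sets admissible. The count is therefore $o(R^{k-v+1})$.

*(ii) The union of the $C_V$ has $n$ sites.* Some $A_i$ contains at least $n/k$ of these sites, and we may choose a spanning tree that omits edge $i$. The count is thus at most

$$
k\,\vartheta^nR^{k-v+1},\qquad \vartheta=2(r/L)^{1/k}\to0. \tag{S4}
$$

Now expand Eq. (S3) using $\hat F_V=\hat F^0_V+o_s\hat F_V^1$ and

$$
e^{itE_s}=\prod_\beta\big[\cos(t\kappa_\beta)+i\sin(t\kappa_\beta)\chi_\beta(s)\big].
$$

Here $\beta$ runs over sites, with $\kappa_\beta=h_j$, and over bonds, with $\kappa_\beta=J$. Call $(V,\beta)$ a *mark* if the sine is chosen. The average over $s$ forces $C_V$ to equal the $\oplus$-sum of the marks of $V$, together with $\Lambda$ if $\hat F^1_V$ is chosen.

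For small $t_0$, an unmarked site gives a factor $\mathbb E\prod_V|\cos t_Vh_j|\le1-c|t|^2$. The fields are independent, so a term with $j$ marks has mean absolute weight at most $Ce^{-c|u|^2}(C|t|)^j$. These constants do not depend on $t_0$.

Group marks that share sites into connected clusters. At most $C^j$ clusters of size $j$ touch a given site. Since $\bigoplus_VC_V=\emptyset$, every site outside $\Lambda$ is covered by an even number of marks. This leaves three kinds of cluster:

- Clusters touching $\Lambda$ have total weight at most $C|t|$.
- Any other cluster of size two consists of the same $\beta$ in two different blocks. It adds a site to $\bigcup_VC_V$, so Eq. (S4) supplies a factor $\vartheta$. The total weight is at most $CL|t|^2\vartheta$.
- The remaining clusters have size at least three, and total weight at most $CL|t|^3$.

The part of the integrand in Eq. (S3) with at least one mark, including the prefactor, is therefore bounded by

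$$
Ce^{-c|u|^2}\Big\{\exp\big[C|t|+C|u|^2(\vartheta+|t|)\big]-1\Big\}.
$$

This tends to zero at fixed $u$. For small enough $t_0$ it is dominated by a Gaussian, so its integral vanishes. Terms with no marks but some $\hat F_V^1$ are $O(\vartheta)$ by Eq. (S4).

In the remaining term, all $C_V$ are empty, and

$$
\mathbb E\prod_{V,\beta}\cos(t_V\kappa_\beta)\to e^{-\Delta^2|u|^2/2}.
$$

By dominated convergence the integral factorizes, with block $V$ giving

$$
\lim_{p\to0}\int du\,\hat F^0_V(pu)\,e^{-iuy-\Delta^2u^2/2}=I(F_V).
$$

Count (i) then proves Eq. (6). ∎

### Absence of ℓ-bits with linear polarization

We prove Theorem 3 by taking a classical limit of $Q_L$. In this section $H=H_{\rm lin}$, $\hat x=\hat n/\sqrt L$, $\xi_{z,x}=H_{z,x}/\sqrt L$, and $\operatorname{tr}_0$ is the normalized spin trace. It suffices to prove the claim along a subsequence of any given subsequence.

#### Classical limit

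A *test operator* is a finite sum of terms $T=\varphi(\hat x)\,U(\hat a,\hat a^\dagger)\,O$. Here $\varphi$ is smooth and compactly supported in $[0,\infty)$, $U$ is a polynomial, and $O$ is local. Its symbol $T(x,\theta)$ is obtained by substituting $\hat x\to x$ and $\hat a^\dagger\to e^{i\theta}$.

For products of test operators and powers of $\xi_{z,x}$, we have

$$
\operatorname{Tr}Z\to\int_0^\infty dx\int\frac{d\theta}{2\pi}\,\mathbb E_\xi\operatorname{tr}_0Z(x,\theta,\xi). \tag{S5}
$$

On the right, $\xi_z$ and $\xi_x$ are independent centered Gaussians of variances $\Delta^2$ and $h_x^2$.

Indeed, the qudit trace is a Riemann sum, and $\hat a$ commutes with $\hat a^\dagger$ except on one level. In the spin trace, only well-separated pairs of identical local terms survive the factors of $L^{-1/2}$. This gives Wick's rule for almost every disorder realization. The symbol of $H/\sqrt L$ is

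$$
e=\Omega x+\xi(\theta),\qquad \xi(\theta)=\tfrac{1+\cos\theta}2\,\xi_z+\tfrac{1-\cos\theta}2\,\xi_x .
$$

For $T$ supported in $x\le x_0$, we have $|\operatorname{Tr}(Q'_LT)|\le(\sqrt{x_0}+o(1))\|T\|_2$. Along a subsequence, $Q'_L$ therefore has a weak limit $Q'(x,\theta)$. It is locally square integrable, with values in the $\operatorname{tr}_0$-completion of the local operators. The bound is uniform in $\varepsilon$, so we can take a further weak limit $Q(x,\theta)$ as $\varepsilon\to0$.

Let $W$ be bounded, piecewise continuous, and supported in $[e_1,e_2]$. For $Z$ as in Eq. (S5), we claim that

$$
\operatorname{Tr}\big[Q_LW(H/\sqrt L)Z\big]\to\int dx\int\frac{d\theta}{2\pi}\operatorname{tr}_0\big(Q\;\mathbb E_\xi[W(e)Z]\big). \tag{S6}
$$

First, replacing $Q_L$ by $Q'_L$ costs $O(\varepsilon)$.

Next, by Eq. (S5), the spectral measure of $H/\sqrt L$ in the Hilbert–Schmidt vector $Z$ converges in moments to a measure with Gaussian tails and no atoms. Polynomials are dense in $L^2$ of that measure. We may thus replace $W$ by a polynomial, with arbitrarily small limiting error in $\|W(H/\sqrt L)Z\|_2$.

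Finally, the terms of $\xi_{z,x}$ that touch $\Lambda$ or the local factors of $Z$ have norm $O(L^{-1/2})$. Once they are dropped, the trace over all other spins produces $\mathbb E_\xi$. This proves Eq. (S6).

#### Conservation at the bottom of the ladder

Conservation of $Q_L$ gives $\operatorname{Tr}(Q_LW(H/\sqrt L)[H,T])=0$. Suppose either that $\varphi$ vanishes near zero or that $U$ is a polynomial in $\hat c$. In both cases $\varphi[\hat c,U]=0$ for large $L$, and $i[H,T]$ has the symbol

$$
\Omega\,\partial_\theta T-\xi'(\theta)\,\partial_xT+i[H(\theta),T],\qquad H(\theta)=\tfrac{1+\cos\theta}2H_z+\tfrac{1-\cos\theta}2H_x .
$$

Let $v(\theta)>0$ be the variance of $\xi(\theta)$, and let $\varrho_e(x,\theta)$ be the Gaussian density of $e$. The conditional mean of $-\xi'(\theta)$ at given $e$ is

$$
u_e=-\frac{v'(\theta)}{2v(\theta)}\,(e-\Omega x).
$$

Differentiation shows that $\Omega\,\partial_\theta\varrho_e+\partial_x(u_e\varrho_e)=0$.

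Define $Q_O=\operatorname{tr}_0(QO)$ and $S_O=\operatorname{tr}_0(Q\,i[H(\theta),O])$. Since $W$ is arbitrary, Eq. (S6) implies, for each $e\in(e_1,e_2)$,

$$
\int dx\,d\theta\ \varrho_e\big[Q_O\,(\Omega\,\partial_\theta+u_e\partial_x)(\varphi U)+S_O\,\varphi U\big]=0. \tag{S7}
$$

Taking $\varphi$ to vanish near zero gives $\Omega\,\partial_\theta Q_O+u_e\partial_xQ_O=S_O$ as distributions. Subtracting this equation for two values of $e$ gives $v'\partial_xQ_O=0$. The function $v'$ has finitely many zeros, so $Q$ is independent of $x$ and obeys the Floquet equation

$$
\Omega\,\partial_\theta Q_O=S_O. \tag{S8}
$$

Now take $\varphi(0)=1$, with $U$ a polynomial in $\cos\theta$. After integration by parts, only the boundary term of Eq. (S7) remains:

$$
\int d\theta\,(u_e\varrho_e)(0,\theta)\,U(\cos\theta)\,Q_O(\theta)=0 .
$$

For $e\ne0$, the weight $u_e\varrho_e$ is odd in $\theta$ and nonzero almost everywhere. Hence $Q$ is even in $\theta$. The left side of Eq. (S8) is then odd and the right side is even, so both vanish. Thus $Q$ is constant, and

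$$
\operatorname{tr}_0(Q[H_z,O])=\operatorname{tr}_0(Q[H_x,O])=0
$$

for every local $O$.

Almost surely, every local spin flip has a nonzero frequency under $H_z$. Every off-diagonal Pauli string is therefore a commutator of $H_z$ with a local operator, and is orthogonal to $Q$. For $j\in A$, the commutator $[H_x,\sigma^y_j\prod_{l\in A\setminus j}\sigma^z_l]$ is a nonzero multiple of $\prod_{l\in A}\sigma^z_l$ plus off-diagonal strings. Consequently $Q_O=0$ for all traceless local $O$, and Eq. (S6) gives

$$
\operatorname{Tr}\big(Q_L\mathcal P\,\varphi(\hat x)\,UO\big)\to0 .
$$

It remains to remove the cutoff $\varphi$. For $\Omega n>e_2\sqrt L$, Chebyshev's inequality gives

$$
\operatorname{tr}\big(\mathcal P\,|n\rangle\langle n|\big)\le\frac{C\,2^LL}{(\Omega n-e_2\sqrt L)^2}.
$$

Summing over $n$ shows that $\|\mathcal P\|_2\le C$ and that $\|\mathcal P\,1_{\hat x>x_0}\|_2^2\le C/x_0$ for large $x_0$. Taking $\varphi=1$ on $[0,x_0]$ and letting $x_0\to\infty$ completes the proof. ∎
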